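\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\rule{1mm}{3mm}}
\newenvironment{proof}{\par\noindent{\bf proof:}}{\ \qed\par\medskip}
\newcommand{\M}{{\bf M}}
\newcommand{\V}{{\bf V}}
\newcommand{\W}{{\bf W}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\op}{{\rm op}}
\newcommand{\bd}{{\rm bd}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{Independence Results around Constructive ZF\\ over Intermediate Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Three axioms compete for the role of Power Set in constructive set theory. One is Power Set itself, which is kept in IZF. Myhill \cite{my} replaced it by Exponentiation, which says that the functions from one set to another form a set. Aczel's CZF \cite{ac} uses Subset Collection, which follows from Power Set and implies Exponentiation. Under Excluded Middle every subset has a characteristic function, so the three are equivalent.

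Lubarsky \cite{lu1} proved that intuitionistically neither implication reverses, even over the theory
$$T=\mbox{IZF}-\mbox{Power Set}.$$
Streicher \cite{st} and Lubarsky \cite{lu2} gave realizability models for the independence of Power Set, and Jeon and Hanson \cite{jh} recently carried out a variant of the first construction of \cite{lu1} within CZF. For the other implication, Lubarsky and Rathjen \cite{lr} showed that Exponentiation does not even make the Dedekind reals a set. Their method was generalized in \cite{lu3}.

These results leave open how much classical logic it takes to make the axioms agree. The two models of \cite{lu1} are built on a linear order, so they also cover G\"odel--Dummett logic and everything weaker. They satisfy no logic of finite depth, and for such logics one might expect a collapse. Given Exponentiation, Power Set says only that the truth values form a set, and three-valued logic says that among any four truth values two are equal.

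We show that among propositional logics only classical logic produces a collapse: {\it over $T$ together with any non-classical intermediate propositional logic, Subset Collection does not imply Power Set and Exponentiation does not imply Subset Collection, even in the presence of Relativized Dependent Choice.} These two facts are proved in Sections 2 and 3.

Laws for the quantifiers change the answer. Section 4 shows that Exponentiation implies Power Set under Casari's schema, and finds the exact thresholds for two standard laws. With Double Negation Shift, either implication reverses exactly when the propositional logic has depth at most 2. With Constant Domains, either reverses exactly when it has finite depth. Section 5 shows that Casari's schema is the exact criterion for every predicate logic of finite depth containing Weak Excluded Middle, and for the logic of any class of partial orders or of $T_1$ spaces. It also shows that this criterion does not extend to all predicate logics. The last section draws a consequence for Reflection.

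The models use two ideas of \cite{lu1}: sets that eventually settle, and a generic relation that later grows into the full relation. Letting all sets settle in a single step, after which unsettled sets appear anew, comes from \cite{lr} and \cite{lu3}; see also \cite{hl}. In place of the term construction of \cite{lu1}, we admit every name from a generic extension whose settled form lies in the ground model. The failure of the collapse in all the cases above then comes from one construction.

Here are the axioms and logics in question. $T$ consists of Empty, Infinity, Pair, Union, Extensionality, Set Induction, Separation and Collection. It proves Strong Collection and Replacement. We write Exp, SC and Pow for the three axioms above, so $T$ + SC is CZF with full Separation. Over $T$, SC is equivalent to Fullness \cite{ac}: for all $a$ and $b$, some set contains a total subrelation of each total relation from $a$ to $b$. We always use SC in this form. Relativized Dependent Choice (RDC) says that if $\psi(a)$ and $\forall x\,(\psi(x)\to\exists y\,(\psi(y)\wedge\phi(x,y)))$, then there is a function $h$ on $\omega$ with $h(0)=a$ and $\psi(h(n))\wedge\phi(h(n),h(n+1))$ for all $n$.

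An intermediate logic $\Lambda$ is a set of formulas lying between intuitionistic and classical logic and closed under modus ponens and substitution. Predicate logics are taken without equality and are also closed under generalization. To add $\Lambda$ to $T$ is to add all of its instances in the language of set theory. Put
$$\bd_0=\bot,\qquad \bd_{n+1}=q_n\vee(q_n\to\bd_n).$$
The depth of $\Lambda$ is the least $n$ with $\bd_n\in\Lambda$, and is infinite if there is none. Thus depth 1 means classical. We will also use these schemas, where $x$ is not free in $\psi$:
\begin{center}
\begin{tabular}{ll}
WLEM: & $\neg\phi\vee\neg\neg\phi$\\
DNS: & $\forall x\,\neg\neg\phi(x)\to\neg\neg\forall x\,\phi(x)$\\
CD: & $\forall x\,(\psi\vee\phi(x))\to\psi\vee\forall x\,\phi(x)$\\
Cas: & $\forall x\,[(\phi(x)\to\forall y\,\phi(y))\to\forall y\,\phi(y)]\to\forall x\,\phi(x)$.
\end{tabular}
\end{center}
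All claims of unprovability assume that ZF is consistent.

\section{Subset Collection does not imply Power Set over three-valued logic}

We work in a universe $\W$ of ZFC, and let $\V$ be its constructible universe. We assume the following schema.
\begin{quote}
(H) Every set that is included in $\V$ and is definable in $\W$ with parameters from $\V$ belongs to $\V$.
\end{quote}
For the result of this section one can take $\W=\V$. The extra generality is for the next section.

The construction depends on a class $J$ of {\it stamps}, for which there are four choices. The ordinals in $J$ are either just 0 and 1 (the {\it short} models) or all ordinals (the {\it long} models). In the {\it capped} models $J$ has one more element $\infty$, above all ordinals. The short uncapped model handles the propositional logics, and the others are needed for the quantifier laws. The long uncapped model with $\W=\V$ is essentially the first model of \cite{lu1}.

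Inductively, a {\it name} is a set $x$ of pairs $\pr{y,j}$, where $y$ is a name and $j\in J$. The pair means that $y$ is a member of $x$ from time $j$ on. The set of these $y$ is $\dom(x)$. For an ordinal $\alpha$, let $j-\alpha$ be 0 if $j\leq\alpha$, and otherwise the $i$ with $\alpha+i=j$, where $\alpha+\infty=\infty$. Define
$$f_\alpha(x)=\{\pr{f_\alpha(y),j-\alpha}\mid\pr{y,j}\in x\},\qquad |x|=\{|y|\mid y\in\dom(x)\}.$$
Then $f_0$ is the identity, $f_\beta\circ f_\alpha=f_{\alpha+\beta}$, and $|f_\alpha(x)|=|x|$.

For an ordinal $\lambda\in J$, let $J[\lambda]=\{j\in J\mid j\leq\lambda\mbox{ or }j=\infty\}$. A name $x$ {\it settles by} $\lambda$ if all stamps occurring hereditarily in $x$ are in $J[\lambda]$. Every name settles by some $\lambda$, and then $f_\alpha(x)$ is the same name $x^\circ$ for all $\alpha\geq\lambda$. We call $x$ {\it settled} if $x=x^\circ$. The universe of the model is
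$$\M=\{x\mid x\mbox{ is a name and }x^\circ\in\V\}.$$
If $x\in\M$, then $\dom(x)\subseteq\M$, $f_\alpha(x)\in\M$ and $|x|\in\V$. For $x\in\V$, the name $\check x=\{\pr{\check y,0}\mid y\in x\}$ is a settled member of $\M$, and $|\check x|=x$.

The {\it nodes} are all the ordinals, together with $\infty$ in the capped models. For a node $i$, define by recursion on names:
\begin{itemize}
\item $i\models x\in y$ iff $i\models x=z$ for some $\pr{z,j}\in y$ with $j\leq i$;
\item $i\models x=y$ iff $\max(i,j)\models z\in y$ for all $\pr{z,j}\in x$, and $\max(i,j)\models z\in x$ for all $\pr{z,j}\in y$.
\end{itemize}

\begin{lemma}\label{atomic}
These relations persist to later nodes and satisfy the equality axioms at each node. If $A$ is $\in$ or $=$, then $\alpha+i\models A(x,y)$ iff $i\models A(f_\alpha(x),f_\alpha(y))$, and $\infty\models A(x,y)$ iff $A(|x|,|y|)$. Also $i\models\check x=\check y$ iff $x=y$.
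\end{lemma}

\begin{proof}
Persistence and reflexivity are immediate inductions on names, and symmetry is built in. For transitivity, let $i\models x=y$ and $i\models y=w$. Take $\pr{z,j}\in x$ and put $k=\max(i,j)$. Then $k\models z=z'$ for some $\pr{z',j'}\in y$ with $j'\leq k$. By persistence $k\models z'\in w$, so inductively $k\models z\in w$. The other inclusion is symmetric. The same calculation shows that $=$ respects $\in$.

The remaining claims are also inductions on names. The one about $f_\alpha$ uses that $j\leq\alpha+i$ iff $j-\alpha\leq i$, and that $\max(\alpha+i,j)=\alpha+\max(i,j-\alpha)$.
\end{proof}

We therefore have the following Kripke model, also called $\M$. Every ordinal node carries the same structure, namely the class $\M$ with the relations $0\models x\in y$ and $0\models x=y$. The transition from $\alpha$ to $\alpha+\beta$ is $f_\beta$. The node $\infty$, if present, carries $(\V,\in,=)$, and the transition to it is $x\mapsto|x|$.

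For a formula $\phi$ with parameters from $\M$, let $f_\alpha\phi$, $\phi^\circ$ and $|\phi|$ be the results of applying these maps to the parameters. We write $i\models\phi$ when node $i$ satisfies $\phi$ with its parameters carried there from node 0. The model looks the same from every ordinal node, so
$$\alpha\models\phi\ \mbox{ iff }\ 0\models f_\alpha\phi,\qquad\quad \infty\models\phi\ \mbox{ iff }\ \V\models|\phi|.$$
By Lemma \ref{atomic} this agrees with the notation for atomic formulas. In particular, if the parameters of $\phi$ settle by $\lambda$, then all ordinal nodes from $\lambda$ on agree about $\phi$. Note the clause for the universal quantifier: $0\models\forall x\,\phi(x)$ iff $0\models(f_\alpha\phi)(x)$ for all $\alpha$ and all $x\in\M$, and, in the capped case, $\V\models\forall x\,|\phi|(x)$. In a short model everything settles after one step, but the quantifier meets new unsettled sets at every node. For each fixed formula, satisfaction is definable in $\W$.

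\begin{lemma}\label{quant}
\begin{enumerate}
\item $0\models\forall x\in a\,\phi(x)$ iff $j\models\phi(y)$ for all $\pr{y,j}\in a$. Also, $i\models\exists x\in a\,\phi(x)$ iff $i\models\phi(y)$ for some $\pr{y,j}\in a$ with $j\leq i$.
\item In the long models all transitions are onto.
\item In all four models, if $i\models\exists y\,\phi(y)$, then $i\models\phi(y)$ for some $y\in\M$.
\item For every set $S\subseteq\M$ there is a $U\in\M$ with $\pr{x,0}\in U$ for all $x\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Up to equality at node $i$, the members there of the image of $a$ are the images of those $y$ with $\pr{y,j}\in a$ for some $j\leq i$. Now use persistence and the equality axioms.

2. Given $x\in\M$ and $\alpha$, replace each stamp $j$ in $x$, hereditarily, by $\alpha+j$. The result has the same settled form as $x$, so it is in $\M$, and $f_\alpha$ takes it to $x$. The transition to $\infty$ is onto because $|\check x|=x$.

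3. This is clear when the transition from 0 to $i$ is onto. In the remaining case the model is short and $i$ is a positive ordinal. Then $0\models\phi^\circ(y)$ for some $y\in\M$. By persistence $0\models\phi^\circ(y^\circ)$, which says that $i\models\phi(y)$.

4. Let $U=\{\pr{x,0}\mid x\in\M,\ {\rm rank}(x)<\gamma\}$ for a large enough $\gamma$. Then $U^\circ$ is included in $\V$ and definable from $\gamma$, so (H) applies.
\end{proof}

Next we determine the logic of the models. The algebraic fact in the second paragraph of the proof goes back to Hosoi \cite{ho}.

\begin{lemma}\label{logic}
An intermediate propositional logic $\Lambda$ holds in the short uncapped model if it is not classical, in the short capped model if its depth exceeds 2, and in the long models if its depth is infinite. The capped models satisfy DNS and the long models satisfy CD.
\end{lemma}

\begin{proof}
The nodes satisfying a sentence with parameters form a final segment, and the connectives are computed in the chain of final segments. In the short uncapped model only three segments occur: no nodes, the positive nodes, and all nodes. In the short capped model there is also $\{\infty\}$. Any finitely many segments generate a finite chain. So it is enough to show that if $\bd_n\notin\Lambda$, then $\Lambda$ is valid in the Heyting chain with $n+2$ elements.

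Let $b_m$ be the class of $\bd_m$ in the Lindenbaum algebra of $\Lambda$. Then $b_m\leq b_{m+1}$ and $(b_{m+1}\to b_m)=b_m$. Since $b_n\neq1$, it follows that $b_0<\dots<b_n<1$ and that these elements form a subalgebra.

In a capped model $\neg\neg\phi$ holds iff $\phi$ holds at $\infty$. The transition to $\infty$ is onto, so DNS follows. For CD, suppose $0\models\forall x\,(\psi\vee\phi(x))$ and $0\not\models\psi$. Then $0\models\phi(x)$ for all $x\in\M$, and in a long model Lemma \ref{quant}(2) gives $0\models\forall x\,\phi(x)$.
\end{proof}

\begin{theorem}\label{base}
Each of the four models satisfies $T$, and in each of them $0\not\models$ Pow. If every $\omega$-sequence of members of $\V$ is in $\V$, then each satisfies RDC.
\end{theorem}

\begin{proof}
All ordinal nodes look alike, and $\V$ satisfies ZFC. So it suffices to check each axiom at node 0, for arbitrary parameters. Lemma \ref{quant}(1) is used throughout.

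Extensionality: The definition of $0\models x=y$ says exactly that $0\models x\subseteq y\wedge y\subseteq x$.

Empty, Infinity, Pair: The witnesses are $\emptyset$, $\check\omega$ and $\{\pr{x,0},\pr{y,0}\}$. Iterating the last gives a name $\op(x,y)\in\M$ for the ordered pair, and $\op$ commutes with each $f_\alpha$.

Separation: Let $\psi(x)$ be $x\in a\wedge\phi(x)$, and let all of its parameters settle by $\lambda$. Put
$$b=\{\pr{y,i}\mid y\in\dom(a),\ i\in J[\lambda],\ i\models\psi(y)\}.$$
For $y\in\dom(a)$, some $i\leq\lambda$ satisfies $\psi(y)$ iff $\lambda$ does, that is, iff $0\models\psi^\circ(y^\circ)$. Hence
$$b^\circ=\{\pr{z,i}\mid z\in\dom(a^\circ),\ i\in J[0],\ i\models\psi^\circ(z)\}.$$
All parameters in this definition are in $\V$, so $b\in\M$ by (H). Clearly $0\models\forall x\in b\,\psi(x)$. Conversely, suppose $y\in\dom(a)$ and $i\models\psi(y)$. If $i\in J[\lambda]$, then $\pr{y,i}\in b$. Otherwise $i$ is an ordinal above $\lambda$, so $\lambda\models\psi(y)$ and $\pr{y,\lambda}\in b$. In both cases $i\models y\in b$.

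Union: Apply Lemma \ref{quant}(4) to $\bigcup_{y\in\dom(a)}\dom(y)$, and then use Separation.

Collection: Suppose $0\models\forall x\in a\,\exists y\,\phi(x,y)$. By Lemma \ref{quant}(3), for each $\pr{x,j}\in a$ we can choose $y\in\M$ with $j\models\phi(x,y)$. Lemma \ref{quant}(4), applied to the set of these $y$, provides a bounding set.

Set Induction: Suppose $0\models\forall x\,(\forall y\in x\,\phi(y)\to\phi(x))$. In the capped case, $|\phi|$ holds throughout $\V$ by $\in$-induction there. We show by induction on the rank of $|x|$ that $0\models(f_\alpha\phi)(x)$ for all $\alpha$. Let $\pr{y,j}\in x$. If $j$ is an ordinal, the inductive hypothesis gives $0\models(f_{\alpha+j}\phi)(f_j(y))$, that is, $j\models(f_\alpha\phi)(y)$. The latter also holds if $j=\infty$. So $0\models\forall y\in x\,(f_\alpha\phi)(y)$, and hence $0\models(f_\alpha\phi)(x)$.

RDC: Suppose the hypotheses hold at 0. Dependent choice in $\W$ gives $x_n\in\M$ with $x_0=a$ and $0\models\psi(x_n)\wedge\phi(x_n,x_{n+1})$ for all $n$. Let $h=\{\pr{\op(\check n,x_n),0}\mid n\in\omega\}$. The sequence of the $x_n^\circ$ is in $\V$, so $h\in\M$. Distinct $\check n$ are equal at no node, so $h$ names a function, which is as required.

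Failure of Power Set: Suppose $0\models$ ``every subset of $\check1$ is in $P$''. By persistence the same holds of $P^\circ$. The name $p=\{\pr{\emptyset,1}\}$ is in $\M$, and $0\models p\subseteq\check1$. So $0\models p=z$ for some $z\in\dom(P^\circ)$. Since $1\models\emptyset\in p$, we have $1\models\emptyset\in z$. But $z$ is settled, so $0\models\emptyset\in z$, and therefore $0\models\emptyset\in p$. This is false.
\end{proof}

Subset Collection and Exponentiation both rest on the following operation. If $a,b\in\M$ settle by $\lambda$ and $R\in\M$, the {\it truncation} of $R$ is
$$R[a,b,\lambda]=\{\pr{\op(x,y),i}\mid x\in\dom(a),\ y\in\dom(b),\ i\in J[\lambda],\ i\models\op(x,y)\in R\}.$$
This is a name, but it need not be in $\M$, because $R$ itself may settle later than $\lambda$.

\begin{lemma}\label{trunc}
Let $a,b\in\M$ settle by $\lambda$.
\begin{enumerate}
\item If $0\models$ ``$R$ is a total relation from $a$ to $b$'' and $R'=R[a,b,\lambda]$ is in $\M$, then $0\models$ ``$R'$ is a total subrelation of $R$''.
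\item There is a $U\in\M$ such that, for all $\alpha$, every $R'\in\M$ of the form $R[f_\alpha(a),f_\alpha(b),\lambda-\alpha]$ satisfies $0\models R'\in f_\alpha(U)$. Moreover $|U|$ contains every subset of $|a|\times|b|$ in $\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The inclusion is clear. If $\pr{x,j}\in a$, then $j\in J[\lambda]$, and $j\models y\in b\wedge\op(x,y)\in R$ for some $y\in\dom(b)$. So $\pr{\op(x,y),j}\in R'$, which gives totality.

2. Let $S$ be the set of all names in $\M$ that consist of pairs $\pr{\op(x,y),i}$ with $x\in\dom(a)$, $y\in\dom(b)$ and $i\in J[\lambda]$, together with the names $\check r$ for $r\subseteq|a|\times|b|$ in $\V$. Take $U$ from Lemma \ref{quant}(4). Given $\alpha$ and $R'$, let $\beta=\min(\alpha,\lambda)$ and
$$R''=\{\pr{\op(x,y),\beta+i}\mid x\in\dom(a),\ y\in\dom(b),\ \pr{f_\alpha(\op(x,y)),i}\in R'\}.$$
The stamps $\beta+i$ are in $J[\lambda]$, and $f_\alpha(R'')=R'$. Thus $R''$ has the same settled form as $R'$. So $R''\in S$, and $\pr{R',0}\in f_\alpha(U)$.
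\end{proof}

\begin{theorem}\label{first}
If $\W=\V$, each of the four models satisfies $T$ + RDC + SC. Consequently, for every non-classical intermediate propositional logic $\Lambda$, the theory $T$ + RDC + $\Lambda$ + SC does not prove Pow.
\end{theorem}

\begin{proof}
Now every name is in $\M$, so every truncation is. Let $a$ and $b$ settle by $\lambda$, and take $U$ from Lemma \ref{trunc}(2). Since $f_\alpha(a)$ and $f_\alpha(b)$ settle by $\lambda-\alpha$, the two parts of that lemma show that every total relation between them has a total subrelation in $f_\alpha(U)$. At $\infty$ the relation is itself in $|U|$. So $U$ witnesses Fullness for $a$ and $b$. The rest is Theorem \ref{base} and Lemma \ref{logic}.
\end{proof}

\section{Exponentiation does not imply Subset Collection over three-valued logic}

Let $\kappa$ be $\omega$ or $\omega_1$, and let $\W=\V[g]$, where $g:\kappa\to2$ is generic over $\V$ for the partial functions of size less than $\kappa$. We use standard facts about this forcing \cite{ku}. First, $g\notin\V$. Second, the forcing is weakly homogeneous, so the empty condition decides every statement with parameters from $\V$. Since forcing is definable in $\V$, this gives (H). Third, for $\kappa=\omega_1$ the forcing is countably closed, so it adds no $\omega$-sequences of members of $\V$.

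The models are defined as before. What changes is that a truncation may now fall outside $\M$. This never happens to a function, since a function cannot grow once its domain and codomain have settled.

\begin{theorem}\label{second}
If $\W=\V[g]$, each of the four models satisfies $T$ + Exp, and node 0 does not satisfy Fullness for $\check\kappa$ and $\check2$. For $\kappa=\omega_1$ the models also satisfy RDC. Consequently, for every non-classical intermediate propositional logic $\Lambda$, the theory $T$ + RDC + $\Lambda$ + Exp does not prove SC.
\end{theorem}

\begin{proof}
Theorem \ref{base} and Lemma \ref{logic} take care of $T$, RDC and $\Lambda$.

Exponentiation: Suppose $a$ and $b$ settle by $\lambda$, and $0\models$ ``$R$ is a function from $a$ to $b$''. We claim that $R[a,b,\lambda]\in\M$.

Let $x\in\dom(a)$ and $y\in\dom(b)$, and suppose $\beta\models\op(x,y)\in R$ for some ordinal $\beta\geq\lambda$. Then $\beta\models x\in a$, so $\lambda\models x\in a$. Hence $\lambda\models\op(x,y')\in R$ for some $y'\in\dom(b)$. As $R$ is a function, $\beta\models y=y'$. Both $y$ and $y'$ settle by $\lambda$, so $\lambda\models y=y'$, and thus $\lambda\models\op(x,y)\in R$. Taking $\beta$ so large that $f_\beta(R)=R^\circ$, we get
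$$\lambda\models\op(x,y)\in R\quad\mbox{iff}\quad 0\models\op(x^\circ,y^\circ)\in R^\circ.$$
Therefore $R[a,b,\lambda]^\circ=R^\circ[a^\circ,b^\circ,0]$, which is in $\V$ by (H). This proves the claim.

A total subrelation of a function is the whole function, so $0\models R=R[a,b,\lambda]$ by Lemma \ref{trunc}(1). The same applies with $f_\alpha(a)$, $f_\alpha(b)$ and $\lambda-\alpha$ in place of $a$, $b$ and $\lambda$. So for the $U$ of Lemma \ref{trunc}(2), $0\models$ ``every function from $a$ to $b$ is in $U$''. Separation finishes the argument.

Failure of Subset Collection: Let
$$R=\{\pr{\op(\check\xi,\check n),0}\mid g(\xi)=n\}\cup\{\pr{\op(\check\xi,\check n),1}\mid\xi<\kappa,\ n<2\}.$$
This relation is $g$ at node 0 and all of $\kappa\times2$ afterwards. Its settled form does not mention $g$, so $R\in\M$, and $0\models$ ``$R$ is a total relation from $\check\kappa$ to $\check2$''.

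Suppose $C$ witnesses Fullness for $\check\kappa$ and $\check2$ at node 0. By persistence so does $C^\circ$. Then there is an $S\in\dom(C^\circ)$ with $0\models$ ``$S$ is a total subrelation of $R$''. Now $0\models\op(\check\xi,\check n)\in R$ only if $n=g(\xi)$, so
$$g=\{\pr{\xi,n}\in\kappa\times2\mid0\models\op(\check\xi,\check n)\in S\}.$$
But $S\in\V$, so $g\in\V$ by (H), a contradiction.
\end{proof}

In the uncapped models, a sentence with settled parameters holds at all nodes or at none. So the uncapped models of Theorem \ref{first} satisfy $\neg$Pow, and those of Theorem \ref{second} satisfy $\neg$SC. They also satisfy Excluded Middle for all sentences. In fact they satisfy it for all formulas whose free variables range over $\omega$ or $\omega^\omega$, since the argument for Exponentiation, with $\lambda=0$, shows that each function from $\check\omega$ to $\check\omega$ equals a settled name. For $\kappa=\omega$, Fullness fails already for relations from $\omega$ to 2.

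\section{Exponentiation and Casari's schema imply Power Set}

In the short uncapped model there are only three truth values at any node, but the middle one keeps being replaced. Laws for the quantifiers can forbid this. For a formula $t$, let
$$D(t)\ \equiv\ \forall q\,(0\in q\vee(0\in q\to t)).$$
Then $t$ implies $D(t)$, and $D$ is monotone. By Separation, $D(t)$ implies $\phi\vee(\phi\to t)$ for every $\phi$. The next lemma is familiar from the theory of scattered toposes of Esakia, Jibladze and Pataraia \cite{ejp}.

\begin{lemma}\label{loeb}
Over $T$, Cas is equivalent to the schema $(D(t)\to t)\to t$. For each $n$, it follows from the iterate $D^n(\bot)$.
\end{lemma}

\begin{proof}
Assume Cas and $D(t)\to t$. Let $\phi(q)$ be $0\in q\vee(0\in q\to t)$. Then $\forall q\,\phi(q)$ is equivalent to $t$, and $(\phi(q)\to t)\to t$ is intuitionistically valid. So Cas gives $t$.

Conversely, assume the hypothesis of Cas for $\phi$, and let $t$ be $\forall y\,\phi(y)$. If $D(t)$, then for each $x$ either $\phi(x)$ or $\phi(x)\to t$, and both cases give $\phi(x)$. So $D(t)\to t$, and the schema gives $t$.

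Finally, if $D(t)\to t$, then $D^n(\bot)\to t$ by induction on $n$.
\end{proof}

\begin{theorem}\label{cas}
$T$ + Exp + Cas proves Pow.
\end{theorem}

\begin{proof}
Let $t$ say that the class ${\cal P}(1)$ is a set, and let $\tau=\{0\mid t\}$. Replacement on $\tau$, followed by Union, gives a set $P$ such that $t$ implies $P={\cal P}(1)$.

Assume $D(t)$, and let $q\subseteq1$. Either $q=1$, or $0\in q\to t$. In the second case $h=\{\pr{0,q}\mid t\}$ is a function from $\tau$ to $P$, and $\bigcup{\rm ran}(h)=\{0\mid t\wedge0\in q\}=q$. So every subset of 1 belongs to
$$\{1\}\cup\{\textstyle\bigcup{\rm ran}(h)\mid h:\tau\to P\},$$
which is a set by Exp and Replacement. By Separation, $t$ holds.

We have shown $D(t)\to t$, so $t$ holds by Lemma \ref{loeb}. The subsets of any set $a$ correspond to the functions from $a$ to ${\cal P}(1)$, and so they form a set.
\end{proof}

This matches the four models exactly.

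\begin{theorem}\label{main}
Let $\Lambda$ be an intermediate propositional logic, and let $Q\subseteq\{{\rm DNS},{\rm CD}\}$. The following are equivalent.
\begin{enumerate}
\item $T+\Lambda+Q$ + Exp proves SC.
\item $T+\Lambda+Q$ + SC proves Pow.
\item $\Lambda$ is classical; or ${\rm DNS}\in Q$ and $\Lambda$ has depth at most 2; or ${\rm CD}\in Q$ and $\Lambda$ has finite depth.
\end{enumerate}
The same is true with $T$ + RDC in place of $T$.
\end{theorem}

\begin{proof}
Assume 3. By Lemma \ref{loeb} and Theorem \ref{cas}, both 1 and 2 follow once we derive some $D^n(\bot)$. Classical logic gives $D(\bot)$. Next, write $d$ for $D(\bot)$. From DNS we get $\neg\neg d$, so the instance $0\in q\vee(0\in q\to d\vee\neg d)$ of $\bd_2$ yields $D(d)$, which is $D^2(\bot)$. Finally, let $B_m$ be the universal closure of $\bd_m$, with each $q_i$ read as $0\in q_i$. By CD the quantifiers on $q_0,\dots,q_{m-1}$ can be moved inward to show $B_{m+1}\to D(B_m)$. So $\bd_n$ yields $D^n(\bot)$.

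Assume that 3 fails. Use the short uncapped model if $Q$ is empty, the short capped model if $Q=\{{\rm DNS}\}$, and the long capped model if ${\rm CD}\in Q$. By Lemma \ref{logic} it satisfies $\Lambda+Q$. Theorem \ref{second} then refutes 1 and Theorem \ref{first} refutes 2, even with RDC.
\end{proof}

\section{Casari's schema is often, but not always, necessary}

Every collapse in Theorem \ref{main} goes through Cas, so one may ask whether that is so for an arbitrary predicate logic $\Lambda$. Here $\Lambda$ need not hold in any of our models. Instead we copy the short models inside any situation where Cas fails in a simple way.

Suppose that $T+\Lambda$ + Exp proves SC, or that $T+\Lambda$ + SC proves Pow. Regard $\in$ and $=$ as two predicate letters. Then $\Lambda$ contains a sentence
$$\theta\ \equiv\ F\to G,$$
where $G$ is the conclusion and $F$ is the conjunction of the set-theoretic and equality axioms used in the proof. By Theorem \ref{second} or \ref{first}, there are short models, one capped and one uncapped, whose node 0 satisfies $F$ but not $G$.

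In either model write $e$ for $f_1$. Let $v(\phi)$ be 3, 2 or 1 according as the first node satisfying $\phi$ is 0, 1 or $\infty$, and let $v(\phi)=0$ if there is no such node. Let $c=1$ in the capped model and $c=0$ in the other. The definition of satisfaction and Lemma \ref{quant}(3) give the following.
\begin{enumerate}
\item[(V1)] $e\circ e=e$, and $v(\phi(e\vec x))$ is $v(\phi(\vec x))$ with 2 changed to 3. If $c=0$, the value 1 does not occur.
\item[(V2)] $v$ commutes with $\bot,\wedge,\vee,\to$, computed in the chain $0<1<2<3$.
\item[(V3)] $v(\exists y\,\phi(y,\vec x))=\max_y v(\phi(y,\vec x))$.
\item[(V4)] Let $m=\min_y v(\phi(y,\vec x))$. Then $v(\forall y\,\phi(y,\vec x))$ is $m$ if $v(\phi(y,e\vec x))=3$ for all $y$, and is $\min(m,c)$ otherwise.
\item[(V5)] $v(F)=3$ and $v(G)\leq c$.
\end{enumerate}
For (V4), note that the condition on $e\vec x$ says that node 1 satisfies the universal formula, and that it implies $m\geq2$. For (V5), note that a sentence without parameters cannot have value 2.

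Restricted to the subformulas of $\theta$, these are finitely many first-order statements about a function $e$ and relations ``$v(\phi(\vec x))=n$''. Call a model of them a {\it table of kind} $c$. ZFC proves that tables of both kinds exist, since it proves the consistency of each finite part of the theory assumed of $\W$.

\begin{lemma}\label{transfer}
The following holds in intuitionistic logic. Suppose we have tables of both kinds, in which every formula is decidable. Let $(u_k)$ be a family of propositions with an inhabited range of indices, and let $t$ be $\forall k\,u_k$. Assume that for all $j$ and $k$
$$u_j\vee u_k\vee(u_j\leftrightarrow u_k)\qquad\mbox{and}\qquad(u_k\to t)\to t.\eqno(*)$$
Then $t$ follows from two substitution instances of $\theta$, whose quantifiers range over the pairs of an element of a table and an index.
\end{lemma}

\begin{proof}
We use the table of kind 0 under the assumption $\neg t$, and the table of kind 1 under the assumption $\neg\neg t$. In each case we derive $t$ from an instance of $\theta$. The first derivation then gives $\neg\neg t$, and the second gives $t$.

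Let $h_k$ send $0,1,2,3$ to $\bot,t,u_k,\top$. By $(*)$ and the assumption on $t$, this map is monotone and respects the connectives on the values that occur. Also $h_k(c)\leftrightarrow t$.

Let $\vec p$ be a tuple of pairs $(x_r,j_r)$. Say that $(\vec z;k)$ {\it represents} $\vec p$ if for each $r$
$$(u_{j_r}\wedge z_r=ex_r)\ \vee\ ((u_{j_r}\leftrightarrow u_k)\wedge z_r=x_r).$$
In that case $e\vec z=e\vec x$. If moreover $u_k$ holds, then all $u_{j_r}$ hold, so $(e\vec z;l)$ represents $\vec p$ for every $l$.

Every tuple has a representation, by induction on its length. For if $(\vec z;k)$ represents $\vec p$, then $(y,j),\vec p$ is represented by $(ey,\vec z;k)$ if $u_j$, by $(y,e\vec z;j)$ if $u_k$, and by $(y,\vec z;k)$ if $u_j\leftrightarrow u_k$.

We claim that the proposition
$$[\phi](\vec p)\ \equiv\ h_k(v(\phi(\vec z)))$$
does not depend on the representation. Suppose first that all $u_{j_r}$ hold. Then $\vec z=e\vec x$ or $u_k$ holds. By (V1), in both cases the proposition is equivalent to $h_k(v(\phi(e\vec x)))$, and this does not depend on $k$ because the value is not 2. In general, let $(\vec z;k)$ and $(\vec w;l)$ be two representations, and apply $(*)$ to $k$ and $l$. If $u_k$ or $u_l$ holds, we are in the case just treated. Suppose $u_k\leftrightarrow u_l$, so that $h_k$ and $h_l$ agree. If for every $r$ the two representations use the same disjunct, then $\vec z=\vec w$. If for some $r$ they use different disjuncts, then $u_k$ holds. This proves the claim.

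Substitute $[\in]$ and $[=]$ for the two predicate letters, and let $\phi^*$ be the resulting instance of $\phi$. We show by induction that $\phi^*(\vec p)\leftrightarrow[\phi](\vec p)$ for the subformulas of $\theta$. The connectives follow from (V2). For the quantifiers, note that a representation of $q,\vec p$ restricts to one of $\vec p$. Hence (V3) and (V4) give
$$[\forall y\,\phi](\vec p)\to[\phi](q,\vec p)\qquad\mbox{and}\qquad[\phi](q,\vec p)\to[\exists y\,\phi](\vec p).$$
For the converses, fix a representation $(\vec z;k)$ of $\vec p$, and note that $(y,\vec z;k)$ represents $(y,k),\vec p$. If $[\exists y\,\phi](\vec p)$, then a $y$ attaining the maximum in (V3) gives the witness $(y,k)$.

Now suppose $[\phi](q,\vec p)$ for all $q$. The pairs $(y,k)$ give $h_k(m)$, with $m$ as in (V4). This suffices in the first case of (V4). In the second case, pick $y$ with $v(\phi(y,e\vec z))\leq2$. If $u_k$ holds, then $(y,e\vec z;l)$ represents $(y,l),\vec p$ for every $l$, so every $u_l$ holds. Thus $u_k\to t$, and $t$ follows by $(*)$. So $h_k(\min(m,c))$ holds, as required.

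By (V5), $F^*$ holds and $G^*$ implies $t$. So $\theta^*$ implies $t$.
\end{proof}

To use this inside set theory, we need decidable tables there.

\begin{lemma}\label{tables}
Let $\chi$ be a first-order sentence that ZFC proves to have a model. In $T$ + Exp + WLEM one can define a model of $\chi$ in which every formula is decidable and whose domain is the whole universe, with equality interpreted by a congruence.
\end{lemma}

\begin{proof}
We start from Friedman's double negation interpretation \cite{fr}, in its Heyting-valued form \cite{gr}. By $\in$-recursion, let $x\approx y$ mean $\forall z\in x\,(z\mathrel\varepsilon y)\wedge\forall z\in y\,(z\mathrel\varepsilon x)$, where $z\mathrel\varepsilon y$ means $\neg\neg\exists w\in y\,(z\approx w)$. Let $\phi^N$ be the negative translation of $\phi$, with $\varepsilon$ and $\approx$ for $\in$ and $=$. Each $\phi^N$ respects $\approx$ and is $\neg\neg$-stable, so it is decidable by WLEM. Moreover $(\forall x\in a\,\phi)^N$ is equivalent to $\forall x\in a\,\phi^N$.

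This gives the translations of Extensionality and Set Induction, and those of Empty, Pair, Union and Infinity with their usual witnesses. For Separation use $\{x\in a\mid\phi^N(x)\}$. For Collection, apply Collection to $\{x\in a\mid\exists y\,\phi^N(x,y)\}$. For Power Set use the set of all $\{z\in a\mid h(z)=1\}$ with $h:a\to2$, which suffices because $\varepsilon$ is decidable. So the translation of every theorem of ZF is provable.

Next, $(\exists!x\,\phi)^N$ implies $\exists x\,\phi^N$. Indeed, Strong Collection on $\{0\mid\exists x\,\phi^N\}$ gives a set $b$ that is not empty and all of whose members satisfy $\phi^N$. These members are $\approx$-equivalent, so $x\in b$ implies $\bigcup b\approx x$. Hence $\neg\neg\phi^N(\bigcup b)$, and so $\phi^N(\bigcup b)$.

In ZF, let $A$ be the least constructible model of $\chi$, with functions replaced by their graphs. Let $\rho$ fix the members of $A$ and send all other sets to its least member in the constructible order. Interpret each atomic formula $\psi(\vec x)$ as $(A\models\psi(\rho\vec x))^N$. By induction the same equivalence holds for all $\psi$. Disjunction is handled by decidability, and the existential quantifier by applying the previous paragraph to the least witness.
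\end{proof}

By the logic of a class of partial orders we mean the formulas valid in all Kripke models on those orders, with arbitrary growing domains. The logic of a class of spaces consists of the formulas valid in all structures with truth values in the open sets of those spaces. All classes, orders and spaces are non-empty.

\begin{theorem}\label{pred}
Let $\Lambda$ be an intermediate predicate logic of one of these kinds:
\begin{enumerate}
\item[(a)] any logic of finite depth containing WLEM;
\item[(b)] the logic of a class of partial orders;
\item[(c)] the logic of a class of $T_1$ spaces.
\end{enumerate}
Then $T+\Lambda$ + Exp proves SC iff $T+\Lambda$ + SC proves Pow iff $T+\Lambda$ + Exp proves Cas. In case (b) this happens iff none of the orders has an infinite ascending chain. In case (c) it happens iff all of the spaces are scattered.
\end{theorem}

\begin{proof}
The third condition implies the other two by Theorem \ref{cas}. So assume one of the first two, and take $\theta\in\Lambda$ as above.

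(a) Work in $T+\Lambda$ + Exp. Lemma \ref{tables} provides the tables, and the indices will be arbitrary sets. The map $z\mapsto(\{w\mid\pr{0,w}\in z\},\{w\mid\pr{1,w}\in z\})$ takes the universe onto the pairs of sets. So the instances of $\theta$ needed in Lemma \ref{transfer} can be written with ordinary quantifiers, and are axioms.

Assume $D(t)\to t$. By Lemma \ref{loeb} it is enough to prove $t$. Put
$$\beta_0(k)\equiv t,\qquad\beta_{m+1}(k)\equiv m\in k\vee(m\in k\to\beta_m(k)),\qquad C_m\equiv\forall k\,\beta_m(k).$$
Then $t$ implies each $C_m$, and $\bd_n$ implies $C_n$. So it suffices to show $C_m\to t$, which we do by induction on $m\geq1$. The case $m=1$ is our assumption, since $C_1$ is $D(t)$.

Suppose $C_m\to t$, and assume $C_{m+1}$. Let $u_k$ be $\beta_m(k)$, so that $\forall k\,u_k$ is equivalent to $t$. Applying $C_{m+1}$ to the set $(k\cap m)\cup\{m\mid u_j\}$ gives $u_j\vee(u_j\to u_k)$. Together with the same statement for $k$ and $j$, this is the first half of $(*)$. For the second half, suppose $u_k\to t$. Then $m-1\in k$ implies $t$, and so implies $\beta_{m-1}(k)$. Thus $u_k$ holds, and hence $t$. Lemma \ref{transfer} now gives $t$.

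(b) Suppose one of the orders has a chain $a_0<a_1<\cdots$. Let $n(a)$ be the least $n$ with $a\leq a_n$, or $\omega$ if there is none. This function is monotone. At the node $a$, let the indices be the integers $k\leq n(a)$, and let $u_k$ hold iff $k<n(a)$. Use the same two classical tables at every node.

The first half of $(*)$ is clear. The proposition $t$ holds exactly where $n(a)=\omega$. If $n(a)$ is finite, then $u_k\to t$ fails at $a$, as $a_{n(a)+1}$ shows. So the second half holds too. Since $t$ fails at $a_0$, Lemma \ref{transfer} gives a Kripke model on this order refuting $\theta$, a contradiction.

So there are no such chains. Then Cas is in $\Lambda$, for the following reason. If its hypothesis held at a node and its conclusion did not, there would be a maximal such node. At that node some $\phi(x)$ fails, so $\phi(x)\to\forall y\,\phi(y)$ holds, and then the conclusion holds after all.

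(c) If one of the spaces $X$ is not scattered, it has a non-empty closed subspace $K$ without isolated points. Use the index set $K$, two-valued tables, and $u_k=X\setminus\{k\}$. Then $u_j\cup u_k=X$ for $j\neq k$, and both $t$ and $u_k\to t$ have the value $X\setminus K$. So $(*)$ is valid and $t$ is not, and Lemma \ref{transfer} again refutes $\theta$.

Hence all the spaces are scattered. Then Cas is in $\Lambda$ as in (b), with an isolated point of the set where the hypothesis holds and the conclusion fails in place of a maximal node.
\end{proof}

It is tempting to conjecture the same for all predicate logics. That is false, and neither hypothesis in (a) can be dropped. We use the fact that the Heyting-valued universe over any complete Heyting algebra satisfies IZF \cite{gr}.

\begin{theorem}\label{sharp}
There are finitely axiomatized intermediate predicate logics $\Lambda$, one containing WLEM and one of finite depth, such that $T+\Lambda$ + Exp proves Pow but does not prove Cas.
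\end{theorem}

\begin{proof}
A logic with WLEM: We show that every Kripke model on $\omega$ with constant domain that satisfies a certain finite part $F$ of $T$ also satisfies ``${\cal P}(1)$ is a set''. Here $F$ consists of the axioms used in the argument.

Let the {\it time} of $x$ be the first node satisfying $0\in x$, if there is one, and let $A$ be the set of times. By Separation, each $s\in A$ is the time of some $p_s$ that is a subset of 1 at the root. At any node, each subset of 1 equals $\emptyset$ or some $p_s$. So it is enough to find a set containing $\emptyset$ and all the $p_s$. If $A$ is finite, Pair and Union do this. Suppose then that $A$ is infinite.

Call $q\subseteq1$ {\it dense} if $\neg\neg\,0\in q$, and write $q\gg q'$ for $(0\in q\to0\in q')\to0\in q$. The model satisfies these two sentences.
\begin{enumerate}
\item[(i)] For each dense $q$ there is a dense $q'$ with $q\gg q'$.
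\item[(ii)] For each dense $q$ there is a set containing every $r$ with $q\subseteq r\subseteq1$.
\end{enumerate}
Indeed, a dense $q$ has a time $s$. For (i) take $p_{s'}$ with $s'>s$, and for (ii) take $\{1\}\cup\{p_{s'}\mid s'\in A,\ s'\leq s\}$.

Fix a positive $s\in A$ and argue inside the model. By (i) and induction, for every $n$ there is a sequence $p_s=q_0\gg\dots\gg q_n$ of dense sets. By Strong Collection and Union, some set $S$ of dense sets contains the terms of such a sequence for every $n$. By (ii), Collection and Union, some set $P$ contains $\emptyset$ and every subset of 1 that includes a member of $S$.

Seen from outside, if $q$ has positive time and $q\gg q'$ holds at the root with $q'$ dense, then $q'$ has a greater time. So at the root $S$ has members of arbitrarily large time, and therefore $P$ contains every $p_{s'}$.

Let $\Lambda$ be axiomatized by WLEM and the formula $F\to$ ``${\cal P}(1)$ is a set''. Then $T+\Lambda$ + Exp proves Pow. The argument just given applies to class-sized domains too. So $\Lambda$ holds in all classical structures, and in the Heyting-valued universe over the final segments of $\omega$. That universe satisfies $\neg D(\bot)$, so it refutes Cas by Lemma \ref{loeb}.

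A logic of finite depth: Let $\Lambda$ be axiomatized by $\bd_3$, DNS and the classically valid schema
$$\exists x\,\phi(x)\wedge\exists x\,\neg\phi(x)\to\exists x\,\exists y\,(\psi\leftrightarrow\neg\phi(x)\vee\neg\phi(y)).$$
Over $T$ this schema is equivalent to the sentence
$$\forall q\,\exists a\,\exists b\,(0\in q\leftrightarrow0\notin a\vee0\notin b).\eqno(\dagger)$$
In one direction take $\phi(x)$ to be $0\in x$. In the other, we mix witnesses in the manner of \cite{fs}. If $\phi(x_1)$ and $\neg\phi(x_0)$, then $x=\{z\in x_1\mid0\in a\}\cup\{z\in x_0\mid0\notin a\}$ satisfies $\neg\phi(x)\leftrightarrow0\notin a$.

To derive Pow, let $d$ be $D(\bot)$ and let $\delta=\{0\mid d\}$. For any $a$,
$$h=\{\pr{0,1}\mid d\wedge0\in a\}\cup\{\pr{0,0}\mid d\wedge0\notin a\}$$
is a function from $\delta$ to 2. DNS gives $\neg\neg d$, so $0\notin a$ iff $\pr{0,1}\notin h$. By $(\dagger)$, every subset of 1 has the form $\{0\mid\pr{0,1}\notin h\vee\pr{0,1}\notin h'\}$ with $h,h':\delta\to2$. So Exp makes ${\cal P}(1)$ a set, and Pow follows.

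For the model, let $X=\omega\times\{0,1,2\}$. Call $U\subseteq X$ open if $\{n\mid(n,0)\in U\}$ is empty or cofinite, and $(n,0)\in U$ implies $(n,1),(n,2)\in U$. The set $E=\omega\times\{1,2\}$ of isolated points is dense, so DNS is valid. Its complement $K$ carries the cofinite topology.

The complement of the value of $\bd_{m+1}$ is closed and nowhere dense in the complement of the value of $\bd_m$. So it is a subset of $K$ for $\bd_1$, a finite discrete set for $\bd_2$, and empty for $\bd_3$. Next, any open $U$ is the union of the two open sets
$$U_i=\{(n,j)\mid(n,0)\in U,\ j\leq2\}\cup\{(n,i)\mid(n,i)\in U\}\qquad(i=1,2),$$
and $U_i$ is the Heyting negation of $E\setminus U_i$. This gives $(\dagger)$. So the Heyting-valued universe over $X$ satisfies IZF + $\Lambda$.

Finally, let $t$ have the value $E$. The open sets $X\setminus\{(n,0)\}$ show that $D(t)$ also has the value $E$. So $(D(t)\to t)\to t$ is not valid, and neither is Cas.
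\end{proof}

The first example also shows that the ordinals in the long models cannot be replaced by $\omega$. Such a variant is mentioned in passing in \cite{lu1}, though not used there.

We do not have a criterion that covers all predicate logics. In particular, we do not know whether there is one that reverses exactly one of the two implications.

\section{Reflection}

Lubarsky \cite{lu1} observed that his first model refutes Reflection, by means of the sentence $\neg\forall x\,\forall y\,(x=y\vee x\neq y)$. The same sentence works in the short uncapped model of Theorem \ref{first}. It is true there, since every node has the set $p=\{\pr{\emptyset,1}\}$, for which $p=\check1$ is undecided. On the other hand, equality between settled names is decidable, so for any $Z\in\M$ we have $1\models\forall x,y\in Z\,(x=y\vee x\neq y)$. Thus no set reflects the sentence.

With Excluded Middle, $T$ + SC is ZF, which proves Reflection. So for an intermediate propositional logic $\Lambda$, the theory CZF + Separation + RDC + $\Lambda$ proves Reflection if and only if $\Lambda$ is classical.

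\end{document}
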